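\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{On existence, uniqueness and non-uniqueness for the 2D incompressible Euler equations with in-out flow and source and sink points}
\author{Claude}
\date{Autonomous unpublished manuscript}
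\maketitle

\begin{abstract}
We consider the two dimensional Euler equations in a domain whose holes emit and absorb fluid and may collapse to points. Bravin constructed weak solutions of this system with vorticity in $L^p$, $p>2$. We construct renormalized solutions in the whole range $1\le p\le\infty$, for any number of holes and for a flux that is merely integrable and has no prescribed sign. For bounded vorticity we prove that the solution is unique if the flux is regular and does not degenerate, even when holes collapse and reopen. We also show that uniqueness can fail for bounded vorticity when the flux degenerates, already with one point source and one moving point sink.
\end{abstract}

\section*{Introduction}

This paper is about an ideal fluid that enters and leaves a bounded planar domain $\Omega$ through holes $\cS^1(t),\dots,\cS^N(t)$. Their motion is prescribed, and each of them may reduce to a point for some times. As long as no hole is a point, the velocity $v$ and the pressure $P$ solve
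\begin{equation}\label{euler}
\begin{aligned}
\partial_t v+v\cdot\nabla v+\nabla P=0,\quad \div v&=0&&\text{in }\F(t),\\
v\cdot\nn&=g&&\text{on }\partial\F(t),\\
\curl v&=\omega^+&&\text{on }\partial\F(t)\cap\{g<q\}.
\end{aligned}
\end{equation}
Here $\F(t)$ is the fluid domain, $\nn$ is its outer normal and $q$ is the normal speed of its boundary. When a hole is a point, it acts as a point source or sink together with a point vortex of variable strength.

System \eqref{euler} is due to Judovi\v c \cite{Jud}, who treated regular solutions. For fixed holes, Bravin and Sueur \cite{BS} proved existence with $L^p$ vorticity, $p\ge1$, and Noisette and Sueur \cite{NS} proved uniqueness with bounded vorticity. Judovi\v c raised the problem of well-posedness when the holes shrink to points. Chemetov and Starovoitov \cite{CS} obtained generalized solutions for a model with point sources and sinks; see also \cite{Thesis}. The closest work to ours is \cite{Bra}. There Bravin derives the system for one source and one sink that may collapse and reopen, and constructs weak solutions with vorticity in $L^p$, $2<p<\infty$. We know of no result for that system with $p\le2$, and of none on its uniqueness.

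We prove three theorems.
\begin{itemize}
\item Renormalized solutions exist for all $1\le p\le\infty$ and all integrable fluxes (Theorem \ref{thm:ex}). For $p=1$ this was left open in \cite{Bra} even when no hole collapses.
\item For $p=\infty$ the solution is unique if the flux is non-degenerate, in a scale invariant sense (Theorem \ref{thm:un}). For such fluxes Judovi\v c's problem thus has exactly one solution.
\item Without non-degeneracy, uniqueness fails for $p=\infty$, for data allowed in \cite{Bra} (Theorem \ref{thm:non}).
\end{itemize}

The existence proof does not approximate points by holes. It works directly with trajectories, given by Smirnov's decomposition \cite{Smi}, in the spirit of \cite{Amb,BB}. We compare them with the logarithmic functional of Crippa and De Lellis \cite{CDL}, splitting the data into a smooth and a small part as in Bouchut and Crippa \cite{BC}. For $L^1$ vorticity in the whole plane see \cite{BBC,CNSS}, and for transport with in-out flow see \cite{Boy,CDIN}. The uniqueness proof follows the Lagrangian scheme of Marchioro and Pulvirenti \cite{MP}, with distances adapted to the sources and sinks. An adapted distance is also used by Meyer \cite{Mey} for the vortex-wave system, where there is no flux. The uniqueness results in \cite{LM,Mey} require the vorticity to be constant or flat at the vortex. Here no such condition is needed, because particles cross the singular region quickly.

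\section{Formal derivation of the system}

We identify $\R^2$ with $\mathbb C$, so that $x^\perp=\ii x$. Let $\omega=\curl v$, let $\mu_i=-\oint_{\partial\cS^i}g$ be the flux out of the $i$-th hole, and let $\cC_i$ be the counterclockwise circulation around it. The vorticity is transported, and Kelvin's law gives
\[
\cC_i'=-\oint_{\partial\cS^i}(q-g)\,\omega .
\]
When the hole collapses to a point $h_i$, the velocity near $h_i$ behaves like
\begin{equation}\label{sing}
\frac{\mu_i+\ii\,\cC_i}{2\pi\,\overline{(x-h_i)}},
\end{equation}
and the measure $(q-g)\,ds$ is replaced by $\mu_i\delta_{h_i}$. A point sink absorbs at the same instant particles that carry different values of $\omega$. The exiting vorticity is therefore described by a probability measure $\nu$ on $\R$, and Kelvin's law involves its mean $\omega^-$.

\section{Definition of solution and main results}

\subsection{Assumptions on the fluid domain}

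Fix $T>0$ and $\alpha\in(0,1)$. Let $\Omega$ be a Jordan domain of class $C^{2,\alpha}$ and let
\[
\cS^i(t)=h_i(t)+r_i(t)D_i(t),\qquad 1\le i\le N,\quad 0\le t\le T.
\]
We assume throughout that:
\begin{itemize}
\item $h_i$ and $r_i\ge0$ are of class $C^1$;
\item $D_i(t)$ is a closed Jordan domain with $0$ in its interior, whose boundary is parametrized by an embedding $\Sigma_i(t,\cdot)$ of the circle, with $\Sigma_i\in C^1([0,T];C^1)\cap C([0,T];C^{2,\alpha})$;
\item the sets $\cS^i(t)$ are pairwise disjoint and contained in $\Omega$.
\end{itemize}
This includes the regular compatible geometries of \cite{Bra}. Nothing is assumed on the zero sets of the $r_i$. We put
\begin{gather*}
\F(t)=\Omega\setminus\bigcup_{r_i(t)>0}\cS^i(t),\qquad Q=\{(t,x):0<t<T,\ x\in\F(t)\},\\
\Gamma_i=\{(t,x):x\in\partial\cS^i(t)\},\qquad Z_i=\{(t,h_i(t)):r_i(t)=0\}\subset\Gamma_i,\\
\Gamma=([0,T]\times\partial\Omega)\cup\bigcup_i\Gamma_i,\qquad Z=\bigcup_iZ_i,\qquad \rho(t,x)=\min_i|x-h_i(t)|.
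\end{gather*}
On $\overline Q$ we have $r_i\le C|x-h_i|$, so $\rho$ vanishes there only on $Z$. Functions on $\F(t)$ are extended by zero unless stated otherwise.

\subsection{Boundary data and definition of renormalized solution}

An \emph{integrable flux} consists of a function $g\in L^1(\Gamma\setminus Z,ds\,dt)$ that vanishes on $\partial\Omega$ and of functions $\mu_i\in L^1(0,T)$ such that
\[
\mu_i(t)=-\oint_{\partial\cS^i(t)}g\,ds\quad\text{if }r_i(t)>0,\qquad\qquad\sum_i\mu_i=0 .
\]
We associate with it the measures
\[
\sigma_t=-g\,ds+\sum_{r_i(t)=0}\mu_i\delta_{h_i},\qquad m_t=q\,ds+\sigma_t,\qquad m=m_t\,dt=m^+-m^-,
\]
where $m^\pm$ are the positive and negative parts of $m$. Fluid enters according to $m^+$ and leaves according to $m^-$. We gather the initial vorticity $\omega^{in}$ and the entering vorticity $\omega^+$ into one function $f$, defined almost everywhere for the measure
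\[
\lambda=\delta_{t=0}\otimes\one_{\F(0)}dx+m^+ .
\]

Given $\omega\in L^1(\F(t))$ and $\cC\in\R^N$, let $\varpi=\omega\,dx+\sum_i\cC_i\delta_{h_i}$. The velocity is the field $v\in L^1(\F(t))$ such that
\begin{equation}\label{divcurl}
\int_{\F(t)}v\cdot\nabla\xi=-\int\xi\,d\sigma_t,\qquad\int_{\F(t)}v\cdot\nabla^\perp\zeta=-\int\zeta\,d\varpi
\end{equation}
for all $\xi,\zeta\in C^1(\overline{\F(t)})$, where $\zeta$ vanishes on $\partial\Omega$, is constant on each $\partial\cS^i$, and is extended to $\cS^i$ by that constant. The choice $\xi=1$ shows that the condition $\sum\mu_i=0$ is necessary.

\begin{definition}\label{def:sol}
Let $f\in L^1(\lambda)$ and $\cC^{in}\in\R^N$. A renormalized solution is a triple $(\omega,\nu,v)$, where $\omega\in C([0,T];L^1(\R^2))$ vanishes outside $\F(t)$, $v\in L^1(Q)$, and $\nu$ is an $m^-$-measurable family of probability measures on $\R$ with $\int\langle\nu,|\cdot|\rangle\,dm^-<\infty$. We require that
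\begin{multline}\label{ren}
\int_{\F(t)}\beta(\omega)\varphi-\int_{\F(0)}\beta(\omega^{in})\varphi=\int_0^t\!\!\int_{\F(s)}\beta(\omega)(\partial_t\varphi+v\cdot\nabla\varphi)\\
+\int_{\{s\le t\}}\beta(\omega^+)\varphi\,dm^+-\int_{\{s\le t\}}\langle\nu,\beta\rangle\varphi\,dm^-
\end{multline}
for all $t\in[0,T]$, $\beta\in C_b(\R)$ and $\varphi\in C^1([0,T]\times\R^2)$. We also require \eqref{divcurl} for almost every $t$, with $\omega^-=\langle\nu,\id\rangle$ and
\begin{equation}\label{kelvin}
\cC_i(t)=\cC_i^{in}-\int_{\Gamma_i\cap\{s\le t\}}\omega^+dm^++\int_{\Gamma_i\cap\{s\le t\}}\omega^-dm^- .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ex}
Let $1\le p\le\infty$. For every integrable flux, every $\cC^{in}\in\R^N$, $\omega^{in}\in L^p(\F(0))$ and $\omega^+\in L^p(m^+)$, there is a renormalized solution with the following properties.
\begin{enumerate}
\item[(i)] If $p<\infty$, then $\omega\in C([0,T];L^p)$ and
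\[
\|\omega(t)\|_p^p+\int_{\{s\le t\}}\langle\nu,|\cdot|^p\rangle\,dm^-=\|\omega^{in}\|_p^p+\int_{\{s\le t\}}|\omega^+|^p\,dm^+ .
\]
If $p=\infty$, then $|\omega|\le\|f\|_\infty$. In all cases $\|v(t)\|_{L^a}\le C_a(1+\|\sigma_t\|)$ for $1\le a<2$.
\item[(ii)] Outside $Z$ we have $\nu=\delta_{\omega^-}$.
\item[(iii)] If $p>2$, then \eqref{ren} also holds for $\beta=\id$.
\item[(iv)] For every $p$, \eqref{ren} holds for $\beta=\id$ and for all $\varphi\in C^2$ with $\nabla\varphi=0$ near $\Gamma$, provided $\int\omega v\cdot\nabla\varphi$ is read in the symmetrized form of \cite{Del,Sch}:
\[
\int\omega\,(v-K_0*\omega)\cdot\nabla\varphi+\frac12\iint K_0(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\,\omega(x)\omega(y),
\]
where $K_0(x)=x^\perp/(2\pi|x|^2)$.
\end{enumerate}
\end{theorem}

Solutions on consecutive time intervals can be joined, so the result is global in time.

\begin{remark}
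For $p>2$, one source and one sink, we recover the main theorem of \cite{Bra}, up to conventions on signs and fluxes. The datum $j$ of that paper is $\mu\omega^+$, and its formula for the vorticity absorbed by the point sink follows by taking $\varphi=\varphi(t)$. The hypotheses $g\in L^r_tW^{1-1/p,p}$, $\mu\in L^r$ with $r>1$, $j/\mu\in L^\infty$, and the sign conditions made there are not needed. For $p\le2$ the formulation has to change. Indeed $\omega v$ need not be integrable, as one sees from a steady radial vorticity around a point with $\mu_i=0$ and $\cC_i\neq0$.
\end{remark}

\begin{definition}\label{def:nd}
The flux is non-degenerate if there are $\Lambda>0$ and signs $\varsigma_i$, equal to $1$ for a source and to $-1$ for a sink, such that for almost every $t$:
\begin{itemize}
\item if $r_i(t)=0$, then $\Lambda^{-1}\le\varsigma_i\mu_i\le\Lambda$;
\item if $r_i(t)>0$, then $\varsigma_ir_i(q-g)\ge\Lambda^{-1}$ on $\partial\cS^i(t)$ and
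$\|r_i\,g(t,h_i+r_i\Sigma_i(t,\cdot))\|_{C^{1,\alpha}}\le\Lambda$.
\end{itemize}
\end{definition}

For example, in any geometry one can take large constants $\varsigma_i\mu_i$ with $\sum\mu_i=0$, and $g$ constant on each $\partial\cS^i(t)$.

\begin{theorem}\label{thm:un}
If the flux is non-degenerate and $\omega^{in},\omega^+$ are bounded, then there is exactly one renormalized solution.
\end{theorem}

\begin{remark}
Renormalization is essential here. In the unit disc take a point source at $-1/2$ and a point sink at $1/2$, both of strength $1$, with $\cC^{in}=0$, $\omega^+=0$ and $\omega^{in}=\operatorname{sign}x_2$. The initial velocity is tangent to the real axis, and half of the flux goes through each half disc. Hence $\omega(t)=\omega^{in}$, $\omega^-=0$ is a weak solution in the sense of \cite{Bra}. It is not the solution of Theorem \ref{thm:ex}, because \eqref{ren} fails near the source for $\beta=\min(|\cdot|,1)$.
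\end{remark}

\begin{theorem}\label{thm:non}
Let $\mathfrak n\ge2$ be an integer and let $\Omega$ be the unit disc. There are $T>0$, a point source at rest, a point sink moving along a path $h\in C^{\mathfrak n}([0,T])$, a common strength $0\le\mu\in C^{\mathfrak n}([0,T])$ and a function $\omega^{in}$ with values in $\{-1,0,1\}$ such that the problem with $\cC^{in}=0$ and $\omega^+=0$ has two renormalized solutions with different vorticities.
\end{theorem}

Thus the hypothesis of Theorem \ref{thm:un} cannot be dropped. The example uses the motion of the sink, and we do not decide uniqueness for points at rest with a degenerate flux.

\section{The Div-Curl system with shrinking holes}

In this section the time is fixed, and the constants do not depend on it. In particular they do not depend on the radii $r_i$. A field is called \emph{harmonic} if its divergence and curl vanish.

We use two classical facts. First, in a ball $B_R(x)$ with $x\in\overline\F$ and $R\le c\rho(x)$, the boundary is uniformly $C^{2,\alpha}$ after rescaling. By Schauder estimates, a harmonic field $w$ in $\F\cap B_R(x)$ that is tangent to $\partial\F$ satisfies
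\begin{equation}\label{schauder}
|w|+R\operatorname{Lip}(w)\le CR^{-2}\|w\|_{L^1(\F\cap B_R(x))}\quad\text{on }\F\cap B_{R/2}(x).
\end{equation}
Second, let $\Phi=\Phi_{i,t}$ be the conformal map from the exterior of $D_i(t)$ onto the exterior of a disc centred at $0$, with $\Phi(\xi)=\xi+O(1)$ at infinity. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Pom}, $|\Phi|\approx|\xi|$, $|\Phi'|\approx1$, and $\Phi'$ is Lipschitz up to the boundary, uniformly in $t$.

\begin{lemma}\label{lem:loc}
Let $x\in\F$ and $R\le\operatorname{diam}\Omega$. Let $w$ be harmonic in $\F\cap B_R(x)$, tangent to $\partial\F$, with zero circulation around every hole contained in $B_R(x)$. Then $|w(x)|\le CR^{-2}\|w\|_{L^1(\F\cap B_R(x))}$.
\end{lemma}

\begin{proof}
We may assume that $R$ is small. By \eqref{schauder} we may also assume that $|x-h_i|\le\eps_0R$ for some $i$, with $\eps_0$ as small as we wish. Then $r_i\le C\eps_0R$ and the ball meets no other boundary component. If $r_i=0$, the mean value property gives the claim.

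Otherwise, in the variable $z=r_i\Phi((\cdot-h_i)/r_i)$ the hole is a disc $|z|\le r$. The complex potential $U$ of $w$ is single valued, and $\Im U$ is constant on $|z|=r$. Hence
\[
U(z)=a_0+\sum_{k\ge1}\big(a_kz^k+\overline{a_k}\,r^{2k}z^{-k}\big).
\]
Take $R'=c_1R$ with $\eps_0\ll c_1\ll1$. Cauchy's estimates give, for $r\le|z|\le R'/2$,
\[
|U'(z)|\le2\sum_kk|a_k||z|^{k-1}\le4\sup_{|z|=R'}|U'|.
\]
On $|z|=R'$ we use the mean value property.
\end{proof}

Let $G$ be the hydrodynamic Green function of $\F$, see \cite{Lin}. It is symmetric, $\Delta_xG=\delta_y$, and $G(\cdot,y)$ vanishes on $\partial\Omega$ and is constant, with zero flux, on the boundary of each hole. Put $K=\nabla_x^\perp G$. We extend $K(x,\cdot)$ by its constant boundary values into the holes and by zero outside $\Omega$. Fix $y_0\in\partial\Omega$. The components of $K(x,\cdot)$ are harmonic in $\F\setminus\{x\}$ and have no flux around $x$ or around the holes. So we can define $J$ by
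\[
\nabla_yJ(x,y)=-\nabla_y^\perp K(x,y),\qquad J(x,y_0)=0 .
\]

\begin{lemma}\label{lem:ker}
With $\Delta=\min(|x-y|,|x-y_0|)$ we have $|J(x,y)|\le C/\Delta$ and
\begin{equation}\label{K}
|K(x,y)|\le\frac C{|x-y|},\qquad|K(x,y)-K(x,y')|\le\frac{C|y-y'|}{|x-y||x-y'|}.
\end{equation}
System \eqref{divcurl} has a unique solution, namely
\begin{equation}\label{BS}
v(x)=\int J(x,y)\,d\sigma_t(y)+\int K(x,y)\,d\varpi(y).
\end{equation}
\end{lemma}

\begin{proof}
For a field $\phi\in C_c^\infty(\F)$, the function $\psi=\int G(\cdot,y)\div\phi(y)\,dy$ satisfies $\|\nabla\psi\|_2\le\|\phi\|_2$. If $\phi$ vanishes in $B_R(x)$, Lemma \ref{lem:loc} gives $|\nabla\psi(x)|\le CR^{-1}\|\phi\|_2$. By duality,
\[
\|\nabla_yK(x,\cdot)\|_{L^2(\F\setminus B_R(x))}\le C/R.
\]
Take $R=|x-y|/2$ and apply Lemma \ref{lem:loc} again, now in the variable $y$. We obtain $|\nabla_yK|\le C|x-y|^{-2}$. This says that $K(x,\cdot)$ is a Lipschitz function of $1/(x-y)\in\mathbb C$. As that function vanishes at $0$, \eqref{K} follows.

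To bound $J$, join $y$ to $y_0$ as follows. Move along the ray pointing away from $x$ until $\partial\Omega$ is reached, going around each hole that is met to the last point where the segment meets it. Then follow $\partial\Omega$. The boundary curves are uniformly chord-arc. So, of the two arcs joining two points at distance at least $\Delta$ from $x$, one stays at distance $c\Delta$ from $x$. Moreover each curve has length at most $CR$ in any ball of radius $R$. The integral of $|x-\cdot|^{-2}$ along the path is therefore at most $C/\Delta$.

Let $v$ solve \eqref{divcurl}, and let $\phi$ be a smooth field supported in a small closed disc in $\F$ that contains no $h_i$. Its Hodge decomposition $\phi=\nabla\xi+\nabla^\perp\zeta$ has $\zeta(y)=-\int K(x,y)\cdot\phi(x)\,dx$. Outside the disc $\nabla\xi=-\nabla^\perp\zeta$, so there $\xi(y)-\xi(y_0)=-\int J(x,y)\cdot\phi(x)\,dx$. Adding the two identities \eqref{divcurl} gives \eqref{BS}.

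Call the data \emph{smooth} if $\omega\in C_c^\infty(\F)$ and $g\in C^{1,\alpha}$. For such data a solution exists classically: it is the sum of the fields \eqref{sing} with $r_i=0$ and of a field in $C^1(\overline\F)$. General $\omega$ and $g$ are $L^1$ limits of smooth ones with the same $\mu_i$, and the kernel bounds allow us to pass to the limit.
\end{proof}

The functions $\xi,\zeta$ above depend continuously on $t$ on each of the finitely many Borel sets of times on which $\{i:r_i=0\}$ is fixed. Hence measurable data give a measurable velocity.

Let $\mathsf k$ be $K(\cdot,y)$ or $J(\cdot,y)$. Away from $y$ and $y_0$ this field is harmonic and tangent to $\partial\F$. For $J$ this holds because it is a path integral of $y$-derivatives of $K$. By \eqref{schauder},
\begin{equation}\label{Kx}
|\mathsf k(x)-\mathsf k(x')|\le C\frac{|x-x'|}{\Delta}\Big(\frac1\Delta+\frac1{\rho(x)}\Big)\quad\text{if }|x-x'|\le c\min(\Delta,\rho(x)).
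\end{equation}
For $K$ one can replace $\Delta$ by $|x-y|$.

\begin{lemma}\label{lem:v}
Let $v$ solve \eqref{divcurl}, let $M=\|\omega\|_1+|\cC|+\|\sigma_t\|$ and let $\kappa>0$.
\begin{enumerate}
\item[(a)] $\int_E|v|\le CM|E|^{1/2}$ for all $E\subset\F$. The operator $\omega\mapsto K[\omega]=\int K(\cdot,y)\omega(y)\,dy$ is compact on $L^1(\F)$.
\item[(b)] Let $\pi$ be a positive measure on $\{\rho\ge\kappa\}^2$ whose marginals are at most $\one_\F dx$. For $0<\delta<1/2$ the quantity
\[
\frac1{|\log\delta|}\int\frac{|v(x)-v(x')|}{|x-x'|+\delta}\,d\pi
\]
is at most $C_\kappa M$, and it tends to $0$ as $\delta\to0$.
\item[(c)] Let $d(t,x)$ be $|x-h_i(t)|$, or $\dist(x,\partial\Omega)$, or $\dist(x,\cS^i(t))$ with $r_i(t)\ge\kappa$. For $\eps\le\eps_\kappa$ the quantity
\[
\frac1\eps\int_{\F\cap\{d<\eps\}}|\partial_td+v\cdot\nabla d|\,dx
\]
is at most $C_\kappa(1+M)$, and it tends to $|m_t|(\{d=0\})$ as $\eps\to0$.
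\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:ker}. Compactness holds because $y\mapsto K(\cdot,y)$ is continuous from $\overline\Omega$ to $L^1$.

For (b), use \eqref{Kx} if $|x-x'|\le c_\kappa\max(\Delta,\Delta')$, where $\Delta'$ is the value of $\Delta$ at $x'$. Otherwise use $|\mathsf k|\le C/\Delta$. This gives
\[
\frac{|\mathsf k(x)-\mathsf k(x')|}{|x-x'|+\delta}\le\frac{C_\kappa}{\Delta(\Delta+\delta)}+\frac{C_\kappa}{\Delta'(\Delta'+\delta)}.
\]
The integral of the right-hand side against $\pi$ is at most $C_\kappa|\log\delta|$, and the bound follows from \eqref{BS}.

In (c), the bound for $d=|x-h_i|$ follows from (a). In the other two cases we compare $x$ with its projection on the boundary, where $\mathsf k\cdot\nn=0$. By \eqref{Kx} and $|\mathsf k|\le C/\Delta$,
\[
\eps^{-1}|\mathsf k\cdot\nabla d|\le\frac{C_\kappa}{\Delta(\Delta+\eps)}\quad\text{on }\F\cap\{d<\eps\}.
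\]
This strip has area at most $C\eps R$ in any ball of radius $R$. A dyadic decomposition in $\Delta$ bounds the integral over the strip by $C_\kappa$.

For smooth data the limits in (b) and (c) are clear. Indeed $\partial_td+v\cdot\nabla d$ equals $q-g$ on $\partial\F$, and equals $\mu_i/(2\pi d)+O(1)$ near a collapsed hole. General data are the sum of smooth data and of data with arbitrarily small $M$, so the bounds just proved give the limits.
\end{proof}

\section{Renormalized solutions for the transport equation}

Fix an integrable flux. We call $v$ \emph{admissible} if it solves \eqref{divcurl} for some $(\omega,\cC)\in L^\infty(0,T;L^1\times\R^N)$. The function $M(t)$ of Lemma \ref{lem:v} is then integrable. Reynolds' formula and the first identity in \eqref{divcurl} give
\begin{equation}\label{mass}
\div_{t,x}\big(\one_Q(1,v)\big)=\lambda-\lambda'\quad\text{in }\R^3,\qquad\lambda'=m^-+\delta_{t=T}\otimes\one_{\F(T)}dx .
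\end{equation}
The measures $\lambda$ and $\lambda'$ are mutually singular.

We use Smirnov's theorem \cite{Smi} in the following form; see also \cite[Section 3]{BB}. \emph{Let $0\le\theta\le\one_Q$ and $\div_{t,x}(\theta(1,v))=\lambda_0-\lambda_1$, where $\lambda_0,\lambda_1$ are mutually singular finite positive measures. Then there is a finite positive measure $\eta$ on the absolutely continuous solutions $\gamma:[s_\gamma,e_\gamma]\to\R^2$ of $\dot\gamma=v(t,\gamma)$, $s_\gamma<e_\gamma$, such that}
\[
\iint\theta\varphi\,dx\,dt=\int\!\!\int_{s_\gamma}^{e_\gamma}\varphi(t,\gamma(t))\,dt\,d\eta\quad\text{for all Borel }\varphi\ge0 .
\]
\emph{The starting point $a_\gamma=(s_\gamma,\gamma(s_\gamma))$ has law $\lambda_0$, and the end point $(e_\gamma,\gamma(e_\gamma))$ has law $\lambda_1$.} The decomposition has no solenoidal part, as one sees by testing such a part with the function $t$.

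For $\theta=\one_Q$ we call $\eta$ a \emph{representation} of $v$. Since $m$ does not charge time slices, the positions at any time $t$ of the curves then alive have law $\one_{\F(t)}dx$. Cutting the curves at time $t$ gives a representation on $[0,t]$.

\begin{lemma}\label{lem:curves}
Let $\eta$ be a representation of an admissible field.
\begin{enumerate}
\item[(a)] Almost every curve avoids $\Gamma$ for $s_\gamma<t<e_\gamma$.
\item[(b)] There is a measurable map $\ell$, independent of $\eta$, such that $a_\gamma=\ell(e_\gamma,\gamma(e_\gamma))$ for almost every curve that ends outside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $d$ as in Lemma \ref{lem:v}(c) on an open time interval $I$, and let $\Gamma'=\Gamma\cap\{t\in I,\ d=0\}$. Countably many such sets cover $\Gamma\cap\{0<t<T\}$. Let $V_\eps(\gamma)$ be the total variation of $\min(d(t,\gamma(t))/\eps,1)$ on $I\cap[s_\gamma,e_\gamma]$. By Lemma \ref{lem:v}(c) and dominated convergence,
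\[
\int V_\eps\,d\eta\longrightarrow|m|(\Gamma').
\]
Along almost every curve, $d>0$ at almost every time. So starting on $\Gamma'$ contributes $1$ to $\liminf V_\eps$, ending on $\Gamma'$ contributes $1$, and meeting $\Gamma'$ in between contributes $2$ more. The first two contributions have total integral $m^+(\Gamma')+m^-(\Gamma')$. By Fatou's lemma the third occurs only on a null set.

(b) Disintegrate $\eta=\int\eta_b\,d\lambda'(b)$ with respect to the end point, and put $\Pi=\int_{b\notin Z}\eta_b\otimes\eta_b\,d\lambda'(b)$. For a pair $(\gamma,\gamma')$ let $I_\kappa$ be the largest interval, ending at the common final time, on which both curves are defined and satisfy $\rho\ge\kappa$. Then
\[
\sup_{I_\kappa}\log\Big(1+\frac{|\gamma-\gamma'|}\delta\Big)\le\int_{I_\kappa}\frac{|v(t,\gamma)-v(t,\gamma')|}{|\gamma-\gamma'|+\delta}\,dt .
\]
By Lemma \ref{lem:v}(b) and dominated convergence in time, the $\Pi$-integral of the right-hand side is $o(|\log\delta|)$. Hence $\gamma=\gamma'$ on $I_\kappa$ for almost every pair. Letting $\kappa\to0$ and using (a), the two curves agree wherever both are defined. If $s_\gamma>s_{\gamma'}$, then $a_\gamma\in\Gamma$ is an interior point of $\gamma'$, which (a) excludes. So $a_\gamma=a_{\gamma'}$, and $a_\gamma$ is $\eta_b$-almost surely constant. Applying this to the average of two representations shows that $\ell$ does not depend on $\eta$.
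\end{proof}

Replacing $T$ by $t$, we obtain maps $\ell_t$ on $\F(t)$ with $a_\gamma=\ell_t(\gamma(t))$ for almost every curve alive at time $t$.

\begin{proposition}\label{prop:lin}
Let $v$ be admissible and let $f\in L^p(\lambda)$, $1\le p<\infty$. Equation \eqref{ren}, with $\theta$ in place of $\omega$, has a unique solution $(\theta,\nu)$ with $\theta\in C([0,T];L^1)$. It satisfies $\theta(t)=f\circ\ell_t$ and $\theta\in C([0,T];L^p)$, and $\nu$ is a Dirac mass outside $Z$.

If admissible fields $v_n$ converge to $v$ in $L^1(Q)$ and $f_n\to f$ in $L^1(\lambda)$, then $\theta_n(t)\to\theta(t)$ in $L^1$ for every $t$, and $\langle\nu_n,\id\rangle\rightharpoonup\langle\nu,\id\rangle$ in $L^1(m^-)$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $\theta(t)=f\circ\ell_t$, and let $\nu_b$ be the law of $f(a_\gamma)$ under $\eta_b$. Integrating $\frac d{dt}\varphi(t,\gamma(t))$ against $\beta(f(a_\gamma))\,d\eta$ gives \eqref{ren}. By Lemma \ref{lem:curves}(b), $\nu$ is a Dirac mass outside $Z$. The maps $f\mapsto\theta(t)$ and $f\mapsto\langle\nu,\id\rangle$ are linear contractions in $L^p$. For bounded $f$, both $\theta$ and $\theta^2$ are weakly continuous in time, so $\theta$ is continuous in $L^2$ and hence in $L^p$. The general case follows by density.

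\emph{Uniqueness.} Let $A$ be a Borel set. We claim that the problem
\begin{equation}\label{ind}
\div_{t,x}(\chi(1,v))=\one_A\lambda-\chi'\lambda',\qquad0\le\chi\le\one_Q,\quad0\le\chi'\le1,
\end{equation}
has only one solution. Apply Smirnov's theorem to $\chi$ and to $\one_Q-\chi$, using \eqref{mass}. The resulting measures $\eta_1,\eta_2$ add up to a representation $\eta$. The curves of $\eta_1$ start in $A$ and those of $\eta_2$ start outside $A$. Hence $\eta_1=\one_A(a_\gamma)\eta$ and $\chi(t)=\one_A\circ\ell_t$. The equation then determines $\chi'$, which proves the claim. By bounded convergence, \eqref{ren} extends to $\beta=\one_{(c,\infty)}$. The claim thus determines the sets $\{\theta>c\}$ and the numbers $\nu((c,\infty))$ for all $c$.

\emph{Stability.} By linearity, contraction and density, it suffices to treat $f_n=f=\one_A$. Then $\theta_n$, together with its exit and final values, solves \eqref{ind} for $v_n$. Every weak-$*$ limit solves \eqref{ind} for $v$. Hence $\langle\nu_n,\id\rangle$ and $\theta_n(T)$ converge weakly to the expected limits, and the same holds with any $t$ in place of $T$. Indicator functions that converge weakly to an indicator function converge strongly.
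\end{proof}

\section{Proof of Theorem \ref{thm:ex}}

\subsection{Bounded data}

Let $f$ be bounded. Let $\mathcal Z$ be the set of pairs $(\omega,\cC)$ such that
\begin{gather*}
|\omega(t)|\le\|f\|_\infty\one_{\F(t)},\qquad|\cC_i(t)-\cC_i^{in}|\le\|f\|_{L^1(\lambda)},\\
\|\omega(t)-\omega(t')\|_{H^{-3}}+|\cC(t)-\cC(t')|\le A\int_{t'}^t(1+\|\sigma_s\|)\,ds\quad\text{for }t'<t .
\end{gather*}
It is convex and compact in $C([0,T];H^{-3}(\R^2)\times\R^N)$. To a pair that satisfies the first line we associate its velocity $v$, then the solution $(\theta,\nu)$ of Proposition \ref{prop:lin}, and then the circulations $\tilde\cC$ given by \eqref{kelvin}. By Lemma \ref{lem:v}(a), $\|v(t)\|_1\le C(1+\|\sigma_t\|)$ with $C$ independent of $A$. So, by \eqref{ren} and \eqref{kelvin}, $(\theta,\tilde\cC)\in\mathcal Z$ if $A$ is large.

Convergence in $\mathcal Z$ implies weak convergence of $\omega(t)$ in $L^1$ for each $t$. By Lemma \ref{lem:v}(a) and dominated convergence, the velocities converge in $L^1(Q)$. The map $(\omega,\cC)\mapsto(\theta,\tilde\cC)$ is therefore continuous by Proposition \ref{prop:lin}. Schauder's theorem gives a fixed point, which is a renormalized solution.

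\subsection{Passing to the limit}

\begin{proposition}\label{prop:comp}
Let $(\omega_n,\nu_n,v_n)$ be renormalized solutions with the same geometry, flux and $\cC^{in}$, and with data $f_n\to f$ in $L^1(\lambda)$. There is a renormalized solution with datum $f$ such that, along a subsequence, $v_n\to v$ in $L^1(Q)$, and $\omega_n(t)\to\omega(t)$ in $L^1$ and $\cC^n(t)\to\cC(t)$ for every $t$.
\end{proposition}

\begin{proof}
Let $T_k$ be the truncation at height $k$. By Proposition \ref{prop:lin},
\[
\|\omega_n(t)-T_k\omega_n(t)\|_1\le\|f_n-T_kf_n\|_{L^1(\lambda)},
\]
and this tends to $0$ as $k\to\infty$, uniformly in $n$. For fixed $k$, the functions $T_k\omega_n$ are equicontinuous in $H^{-3}$ by \eqref{ren}. The $\cC^n$ are bounded in $BV$. So along a subsequence $\omega_n(t)\rightharpoonup\omega(t)$ in $L^1$ and $\cC^n(t)\to\cC(t)$ for every $t$. As above, $v_n$ converges in $L^1(Q)$ to the velocity $v$ of $(\omega,\cC)$. Proposition \ref{prop:lin} now shows that $\omega_n(t)$ converges strongly, that $\omega$ solves \eqref{ren} for $v$, and that \eqref{kelvin} holds.
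\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Apply Proposition \ref{prop:comp} with $f_n=T_nf$. Properties (i) and (ii) follow from Proposition \ref{prop:lin}, Lemma \ref{lem:v}(a), and \eqref{ren} with $\varphi=1$ and $\beta=\min(|\cdot|^p,k)$. If $p>2$, then $\omega v\in L^1(Q)$ by (i), and we obtain (iii) by letting $\beta=T_k$, $k\to\infty$. Property (iv) holds for the bounded solutions $\omega_n$, by the antisymmetry of $K_0$. The double integral passes to the limit because its kernel is bounded. The other term does because $v_n-K_0*\omega_n$ is harmonic away from $\Gamma$ and converges in $L^1(Q)$, hence in $L^1_tL^\infty_x$ on the support of $\nabla\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm:un}}

By Proposition \ref{prop:lin}, every solution has bounded vorticity, constant along the curves of a representation. Since $\omega$ and $\cC$ are continuous in time and the problem can be restarted, it suffices to prove uniqueness on a short interval $[0,\tau]$. Call a hole \emph{small} if $r_i(0)=0$. For small $\tau$ the other radii are bounded from below on $[0,\tau]$. The constants below do not depend on $\tau$.

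\subsection{The flow near a hole}

Near $\cS^i$ we write $y=x-h_i$ and $b=|y|^{-1}+r_i|y|^{-3}$.

\begin{lemma}\label{lem:struct}
In a fixed neighbourhood of $\cS^i$,
\[
v-\dot h_i=\frac{\mu_i+\ii\cC_i}{2\pi\bar y}+R,\qquad|R|\le C|y|b,
\]
and $|R(x)-R(x')|\le C|x-x'|\big(b+\big|\log|x-x'|\big|\big)$ for $|x-x'|\le c|y|$. Away from the small holes, $v$ is bounded and log-Lipschitz.
\end{lemma}

\begin{proof}
Let $V_i$ be the harmonic field in $\R^2\setminus\cS^i$ that vanishes at infinity and has normal component $g$ and circulation $\cC_i$. If $r_i=0$, let $V_i$ be the field \eqref{sing}. If $r_i>0$, then $V_i=r_i^{-1}\hat V(y/r_i)$. By Definition \ref{def:nd} and Schauder estimates, $\hat V(\xi)-(\mu_i+\ii\cC_i)/(2\pi\bar\xi)$ is $O(|\xi|^{-2})$ and its gradient is $O(|\xi|^{-3})$.

Near $\cS^i$, the field $v-V_i-K[\omega]$ is harmonic and tangent, has no circulation, and is bounded in $L^1$. It is bounded by Lemma \ref{lem:loc}, and its gradient is $O(1/|y|)$ by \eqref{schauder}. Finally $K[\omega]$ is bounded, and by \eqref{K} and \eqref{Kx} its increments are at most $C|x-x'|(\rho^{-1}+|\log|x-x'||)$. Away from all holes we apply \eqref{schauder} to $v-K[\omega]$.
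\end{proof}

In particular $|v|\le C/\rho$. Near $h_i$ the function $y|y|$ is then Lipschitz along trajectories, so trajectories are uniformly $\frac12$-H\"older. Fix a small $R_0$ and take $\tau\ll R_0^2$. Two trajectories issued from the same point either both stay within $R_0$ of one small hole, or both stay at distance $R_0/4$ from all small holes.

\begin{lemma}\label{lem:L}
For each small hole there is a function $L(t,x)\approx|y|$, equal to $|y|$ when $r_i=0$, such that
\begin{equation}\label{Lyap}
\varsigma_i\frac d{dt}L^2\ge c
\end{equation}
along trajectories in $|y|\le R_0$. Along these trajectories $\int b\,dt\le C$. Along any trajectory, $\int_I\rho^{-1}dt\le C|I|^{1/2}$ for every interval $I$.
\end{lemma}

\begin{proof}
Suppose $r_i>0$. The function $H=\overline{\hat V}\,\Phi/\Phi'$ is holomorphic and bounded outside $D_i(t)$, and
\[
\hat V\cdot\nabla|\Phi|=\frac{|\Phi'|^2}{|\Phi|}\Re H .
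\]
On the boundary the left-hand side equals $-r_ig|\Phi'|$. Since $r_i|q|\le C\tau$, Definition \ref{def:nd} gives $\varsigma_i\Re H\ge c$ there. By the maximum principle this holds everywhere. Hence
\[
\varsigma_iV_i\cdot(\nabla|\Phi_{i,t}|)(y/r_i)\ge c/|y| .
\]

Extend $|\Phi_{i,0}|$ to a positive $C^1$ function $\phi$ on $\R^2$. Put $L=r_i\phi(y/r_i)$, and $L=|y|$ if $r_i=0$. By the expansion of $\Phi$ at infinity, $L$ is a $C^1$ function of $(r_i,y)$, $y\ne0$, with bounded derivatives. By compactness and uniqueness of the conformal map, $\nabla|\Phi_{i,t}|-\nabla\phi\to0$ uniformly outside $D_i(t)$ as $t\to0$. Since $|V_i|\le C/|y|$ and $v-V_i$ is bounded, we get $\varsigma_i\frac d{dt}L\ge c/|y|-C$ for small $\tau$. This also holds when $r_i=0$, and \eqref{Lyap} follows for small $R_0$.

Let $L$ attain its minimum $L_*$ along the trajectory at time $t_*$. Then $L^2\ge L_*^2+c|t-t_*|$, which gives the bound on $\int_I\rho^{-1}$. Away from the small holes that bound is trivial. Moreover $r_i(t)\le r_i(t_*)+C|t-t_*|\le CL_*+CL^2$. Therefore
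\[
\int\frac{r_i}{|y|^3}\,dt\le C\int_0^\infty\frac{L_*\,ds}{(L_*^2+cs)^{3/2}}+C\int\frac{dt}L\le C.\qedhere
\]
\end{proof}

\subsection{Coupling two solutions}

Consider two solutions with velocities $v_1,v_2$ and representations $\eta_1,\eta_2$. Put
\[
W=\prod_i|x-h_i|^{-\varsigma_i},\qquad\mathcal E(t)=\int_0^t\!\!\int_{\F(s)}W|v_1-v_2|,\qquad\Theta(z)=z\log(e+1/z).
\]
The function $\Theta$ is increasing and concave.

Prolong a curve absorbed by the sink $i$ by $\gamma(t)=h_i(t)$. Let $\mathcal K_\gamma(t,x)=K_t(x,\gamma(t))$ for $t\ge s_\gamma$, and $\mathcal K_\gamma=0$ for $t<s_\gamma$. The circulations around the sources are given by the data. So \eqref{kelvin} and \eqref{BS} give
\[
v_j=v_*+\int f(a_\gamma)\,\mathcal K_\gamma\,d\eta_j,\qquad j=1,2,
\]
with a common field $v_*$. By \eqref{K}, $\int W|K(x,x')|\,dx$ is at most $C/\rho(x')$ for $x'\in\F$, and at most $C$ if $x'$ is the centre of a sink. By Lemma \ref{lem:L}, the $\mathcal K_\gamma$ are uniformly bounded in $L^1(W\,dx\,dt)$. In particular $\mathcal E$ is finite.

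To pair the particles emitted by a point, we spread the point sources over small discs. Let
\[
w_\eps=\sum_{\varsigma_i=1}\frac{\mu_i(t)}{\pi\eps^2}\one_{\{r_i(t)=0,\ |x-h_i(t)|<\eps\}},\qquad\lambda_\eps=\one_{Z^c}\lambda+w_\eps\,dx\,dt,
\]
and set $f(t,x)=f(t,h_i(t))$ on the $i$-th disc for $t>0$. By Lemmas \ref{lem:curves}(a) and \ref{lem:struct}, the future of a curve of $\eta_j$ is determined by any of its points $a\notin Z$. We call it $X_j(\cdot,a)$. It is defined for $\lambda_\eps$-almost every $a$.

\begin{lemma}\label{lem:couple}
For small $\eps$, the positions at time $t$ of the live particles $X_j(t,a)$ have density at most $3$ under $\lambda_\eps$. Moreover
\[
v_*+\int f(a)\,\mathcal K_{X_j(\cdot,a)}\,d\lambda_\eps(a)\longrightarrow v_j\quad\text{in }L^1(W\,dx\,dt)\text{ as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
Integration against $w_\eps\,dx\,dt$ is integration over $a=(s,\gamma(s))$ against $w_\eps(s,\gamma(s))\,ds\,d\eta_j$. Let $N_\eps(\gamma)=\int w_\eps(s,\gamma(s))\,ds$. Near a small source $L$ increases along $\gamma$. At almost every time with $r_i=0$ we have $r_i'=0$, and so $\frac d{dt}L^2=\mu_i/\pi+O(L)$. Hence $N_\eps\le1+C\eps$, which gives the density bound.

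If $a_\gamma\notin Z$, then $N_\eps(\gamma)=0$ for small $\eps$. Also $\int N_\eps\,d\eta_j=\lambda(Z)$. It follows that $N_\eps\to\one_Z(a_\gamma)$ in $L^1(\eta_j)$.

By \eqref{Lyap}, $w_\eps(s,\gamma(s))$ vanishes for $s>s_\gamma+C\eps^2$. Removing an initial piece of duration $C\eps^2$ from $\gamma$ changes $\mathcal K_\gamma$ by $O(\eps)$ in $L^1(W\,dx\,dt)$. The norm of the difference in the statement is therefore at most
\[
C\int\Big(|N_\eps-\one_Z(a_\gamma)|+\eps+\int w_\eps(s,\gamma(s))\,|f(s,\gamma(s))-f(a_\gamma)|\,ds\Big)d\eta_j .
\]
The inner integral is bounded, and it vanishes for small $\eps$ if $a_\gamma\notin Z$. If $a_\gamma\in Z_i$, it tends to $0$ whenever $s_\gamma$ is a Lebesgue point of $s\mapsto f(s,h_i(s))\one_{\{r_i(s)=0\}}$. This is the case for almost every such curve.
\end{proof}

\subsection{The stability estimate}

Fix $a$ and write $X_j=X_j(\cdot,a)$. Let $c_0$ be a small constant, and let $t_a$ be the first time at which $|X_1-X_2|=c_0\rho(X_2)$ or one of the two curves ends. Up to time $t_a$ put
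\[
D=W(X_2)|X_1-X_2|,\qquad F=(W|v_1-v_2|)(X_2).
\]
Let $D^*(t,a)$ be the supremum of $D$ up to time $\min(t,t_a)$, with $D^*=0$ before the curves start. Note that $D^*\le C$.

\begin{lemma}\label{lem:pair}
For $t\le\tau$,
\begin{align}
D^*(t)&\le C\int^{\min(t,t_a)}F\,ds+C\int_0^t\Theta(D^*)\,ds,\label{pair1}\\
\int_0^t\!\!\int W|\mathcal K_{X_1}-\mathcal K_{X_2}|&\le C\int_0^t\Theta(D^*)\,ds+C\tau^{1/4}D^*(t).\label{pair2}
\end{align}
\end{lemma}

\begin{proof}
Away from the small holes, \eqref{pair1} follows from the log-Lipschitz bound. Near a small hole put $Y_j=X_j-h_i$ and $\log(Y_1/Y_2)=u+\ii\vartheta$. Apply Lemma \ref{lem:struct} to $v_1$, writing $\dot X_2=v_1(X_2)-(v_1-v_2)(X_2)$. Let $\mathsf e=bD+\Theta(D)+F$. Since $|\log|X_1-X_2||\le\log(e+1/D)+Cb$, we obtain
\[
\dot u+\ii\dot\vartheta=\frac{\mu_i+\ii\cC_i}{2\pi}\Big(\frac1{|Y_1|^2}-\frac1{|Y_2|^2}\Big)+O\Big(\frac{\mathsf e}{\rho W}\Big).
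\]
Fix $A$ such that $|\cC_i|\le A|\mu_i|$.

\emph{Near a source} we have $\rho W\approx1$. Put $\mathsf d=A|u|+|\vartheta|\approx D$. The main term decreases $|u|$ at the rate $\frac{\mu_i}{2\pi}\big||Y_1|^{-2}-|Y_2|^{-2}\big|$, and increases $|\vartheta|$ at most $A$ times as fast. So $\dot{\mathsf d}\le C\mathsf e$.

\emph{Near a sink} we have $W\approx\rho$. Put $U=|Y_1|^2-|Y_2|^2$, $P=|Y_1||Y_2|$ and $\mathsf d=\max(A|U|,P|\vartheta|)\approx D$. The main term conserves $U$, so $|\dot U|\le C\mathsf e$. Its contribution to $\dot P$ is at most $-|\mu_i|/\pi$, and therefore
\[
\frac d{dt}(P|\vartheta|)\le-\frac{|\mu_i|}\pi|\vartheta|+\frac{|\cC_i||U|}{2\pi P}+C\mathsf e .
\]
The first two terms have a non-positive sum when $P|\vartheta|\ge A|U|$. Again $\dot{\mathsf d}\le C\mathsf e$.

Initially $\mathsf d=0$, and $\int b\,dt\le C$ by Lemma \ref{lem:L}. Gr\"onwall's lemma gives \eqref{pair1}.

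We turn to \eqref{pair2}. Before $t_a$ we use \eqref{K}. The ball $|x-X_2|\le\rho/2$ contributes at most $C\Theta(D)$ to the space integral. Outside this ball,
\[
\int W|x-X_2|^{-2}dx\le CW(X_2)/\rho ,
\]
so the contribution is at most $CD/\rho$. Its time integral is at most $C\sqrt\tau D^*(t)$. It remains to estimate the integral after $t_a$, when $t_a<t$. Since $|X_1-X_2|\le C\sqrt\tau$, only three cases can occur.

\emph{Case 1: $|X_1-X_2|=c_0\rho$ near a small source.} Then $D(t_a)\approx1$. The remaining integral is at most $C\sum_j\int\rho(X_j)^{-1}ds\le C\sqrt\tau$.

\emph{Case 2: $|X_1-X_2|=c_0\rho$ near a small sink.} Then $D(t_a)\approx\rho^2\le C\tau$. By \eqref{Lyap}, neither curve survives beyond $t_a+CD(t_a)$.

\emph{Case 3: one curve ends on a sink of radius $r=r_i(t_a)>0$.} The distance $d$ from the other curve to $\cS^i$ is at most $|X_1-X_2|\le Cc_0r$. By Definition \ref{def:nd} and Lemma \ref{lem:struct}, for small $c_0$,
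\[
\dot d\le-\frac1{\Lambda r_i}+Cd\,(r_i^{-2}+|\log d|)\le-\frac cr
\]
as long as $r_i\approx r$. This remains true for a time $Cc_0r^2$, because $r_i$ is Lipschitz. So the curve does not survive beyond $t_a+Cr|X_1-X_2|\le t_a+CD(t_a)$.

In Cases 2 and 3 both particles stay within $C\sqrt\tau$ of the sink until they are absorbed. Since $K(x,\cdot)$ is constant on $\cS^i$, \eqref{K} gives
\[
\int W|K(x,X_j)-K(x,h_i)|\,dx\le C\Theta(\sqrt\tau)\le C\tau^{1/4}.
\]
Once both are absorbed, $\mathcal K_{X_1}=\mathcal K_{X_2}$. This proves \eqref{pair2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Let $\mathcal D(t)=\int D^*(t,a)\,d\lambda_\eps$. Integrate \eqref{pair1} and \eqref{pair2} against $\lambda_\eps$. Lemma \ref{lem:couple} and Jensen's inequality give
\[
\mathcal D(t)\le C\mathcal E(t)+C\int_0^t\Theta(\mathcal D),\qquad\mathcal E(t)\le o(1)+C\int_0^t\Theta(\mathcal D)+C\tau^{1/4}\mathcal D(t),
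\]
where $o(1)\to0$ as $\eps\to0$. For small $\tau$ we deduce $\mathcal D(t)\le o(1)+C\int_0^t\Theta(\mathcal D)$. By Osgood's lemma $\mathcal D(\tau)\to0$. Hence $\mathcal E(\tau)=0$ and $v_1=v_2$. Proposition \ref{prop:lin} then shows that $\omega$ and $\nu$ coincide too.
\end{proof}

\section{Proof of Theorem \ref{thm:non}}

The initial vorticity consists of small radial blobs of zero mean, which induce no velocity outside themselves. The sink visits them in order of increasing size. In one solution it swallows the positive core of every blob, and the rings left behind push the later blobs to the places where the sink will stop. In the other solution there is no such push, and the sink misses the blobs.

\subsection{The data}

Let $M$ be a large constant. For $k\ge k_0$ put
\begin{gather*}
l_k=k^{-10(\mathfrak n+1)},\qquad t_k=k^{-1/10},\qquad\delta_k=k^{-10},\qquad t_k'=t_k+3\delta_k,\\
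b_k=\frac{Ml_k}{kt_k},\qquad s_k=\frac{kb_k^2}{l_k}=\frac{Mb_k}{t_k}=M^2l_kk^{-4/5},\qquad x_k=l_k\big(1+\ii\{k\sqrt2\}\big),
\end{gather*}
where $\{\cdot\}$ is the fractional part. We first fix $M$ and then take $k_0$ large. In this section $o(1)$ denotes a quantity that tends to $0$ as $k_0\to\infty$, uniformly in all other indices.

If $k/2\le j\le2k$ and $j\neq k$, then $|x_j-x_k|\ge cl_k(|j-k|/k+1/|j-k|)$, because $\sqrt2$ is badly approximable. For the other $j\ne k$, $|x_j-x_k|\ge l_k/2$. Thus
\begin{equation}\label{sep}
|x_j-x_k|\ge c\,l_kk^{-1/2},\qquad s_j+s_k=o(|x_j-x_k|)\qquad(j\ne k).
\end{equation}
Consider the points $x_j$ with $J\le j<2J$. By \eqref{sep}, the $n$-th closest of them to a given point $x$ is at distance at least $cl_J\sqrt{n/J}$, for $n\ge2$. Summing in each such block, and then over dyadic $J$, we get for all $x$, $i$ and $k$
\begin{equation}\label{pack}
\sum_{j\ge k}\frac{b_j^2}{b_j+|x-x_j|}\le Cs_k,\qquad\sum_{j\ge k,\ j\ne i}\frac{b_j^2}{|x_i-x_j|^2}\le Ck^{-3/10}.
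\end{equation}
Define
\[
P_k=-\sum_{j>k}\frac{b_j^2}{2\,\overline{(x_k-x_j)}},\qquad S_k=-\ii\sum_{j>k}\frac{(t_k-t_j)\,b_j^2}{2\,\overline{(x_k-x_j)}},\qquad z_k=x_k+P_k+S_k .
\]
All terms of the sum in $S_k$ have positive real part. Those with $2k\le j\le3k$ give $|S_k|\ge ct_ks_k=cMb_k$, with $c$ independent of $M$. We fix $M$ so that $|S_k|\ge10b_k$. By \eqref{pack}, $|S_k|\le Cb_k$ and $|P_k|\le Cs_k$.

Let $T=t'_{k_0}$, and put the source at $1/2$. The sink starts from $h(0)=0$ and waits at $-kl_k$ during $[t'_{k+1},t_k]$. During $I_k=[t_k,t_k']$ it makes an excursion: it moves to $z_k$, rests there during $G_k=[t_k+\delta_k,t_k+2\delta_k]$, and moves to $-(k-1)l_{k-1}$. The strength $\mu$ is supported in $\bigcup_kG_k$, with $\int_{G_k}\mu=\pi b_k^2$. Using fixed smooth profiles, $h$, $\mu$ and their derivatives up to order $\mathfrak n$ tend to $0$ as $t\to0$. So $h,\mu\in C^{\mathfrak n}([0,T])$.

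The $k$-th \emph{blob} with centre $c$ is the function equal to $1$ on the \emph{core} $|x-c|<b_k$, to $-1$ on $b_k<|x-c|<\sqrt2b_k$, and to $0$ elsewhere. Let $\omega^{in}$ be the sum over $k\ge k_0$ of the blobs with centres $x_k$.

\subsection{Two families of approximate solutions}

Let $\kappa\in\{0,1\}$ and $n\ge k_0$. Let $S_k^n$ be the part of $S_k$ that comes from $j>n$. Let $\omega^{in}_{\kappa,n}$ be the sum over $k_0\le k\le n$ of the blobs with centres $c_k=x_k+\kappa S_k^n$. Their supports $B_k$ are disjoint by \eqref{sep}. For both values of $\kappa$, $\omega^{in}_{\kappa,n}\to\omega^{in}$ in $L^1$ as $n\to\infty$.

\begin{lemma}\label{lem:gulp}
For any renormalized solution with initial vorticity $\omega^{in}_{\kappa,n}$, $\omega^+=0$ and $\cC^{in}=0$, the circulation $\cC$ at the sink satisfies
\[
\cC(T)=(\kappa+o(1))\sum_{k=k_0}^n\pi b_k^2 .
\]
\end{lemma}

\begin{proof}
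Near the origin, $K(x,y)-K_0(x-y)$ is smooth and
\begin{equation}\label{vex}
v=u+\frac{-\mu+\ii\cC}{2\pi\,\overline{(x-h)}}+O(\mu+|\cC|),\qquad u=K[\omega].
\end{equation}
Since $|\omega^-|\le1$, we have $|\cC(t)|\le\int_0^t\mu\le Ckb_k^2$ for $t\le t_k'$. Let $X(t,y)$ be the trajectory of an initial particle $y\in\bigcup_iB_i$, up to its absorption. These trajectories are uniformly $\frac12$-H\"older, the live particles have density at most $1$, and they carry all the vorticity. The field $u^0=K[\omega^{in}_{\kappa,n}]$ is uniformly Lipschitz. Its flow $X^0$ rotates the circles in each $B_i$ and preserves $\omega^{in}_{\kappa,n}$.

\emph{Step 1: exceptional particles.} Let $E_j$ be the set of $y$ for which the integral of $|\cC|/|X-h|$ over $I_j$, up to absorption, exceeds $b_jj^{-2}$. Integrating over $E_j$ gives
\[
|E_j|\,b_jj^{-2}\le Cjb_j^2\delta_j|E_j|^{1/2}.
\]
So $|E_j|\le Cb_j^2j^{-14}$, and $E^k=\bigcup_{j\ge k}E_j$ has measure $o(b_k^2)$. By \eqref{K}, particles of $E^k$ induce a velocity $o(b_k)$, whether they are placed at $X$ or at $X^0$. We call the particles outside $E^k$ \emph{$k$-good}.

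\emph{Step 2: the induction.} We prove the following for $k=n,n-1,\dots,k_0$, with a constant $A$ chosen below.
\begin{itemize}
\item[$(\mathrm A_k)$] Live $k$-good particles satisfy $|X-X^0|\le As_k$ for $t\le t_k'$.
\item[$(\mathrm B_k)$] The set of $k$-good particles of $B_k$ absorbed during $G_k$ differs by measure $o(b_k^2)$ from the core if $\kappa=1$, and is empty if $\kappa=0$.
\end{itemize}
Assume both statements for the indices in $(k,n]$. We work on the largest interval $[0,t^*]\subset[0,t_k']$ on which the bound in $(\mathrm A_k)$ holds. From now on good means $k$-good.

Let $y\in B_i$ be good and let $j\ge k$. For $t\le t_j'$ we have $|X-x_i|\le Cb_i+As_{\min(j,n)}$. Hence, by \eqref{sep},
\[
X-z_j=(1+o(1))(x_i-x_j)\quad\text{during }G_j,\text{ if }j\ne i .
\]
So $y$ can be absorbed only during $G_i$. By \eqref{pack}, the suction term $\mu/(2\pi|X-h|)$ has integral at most $C_0s_k$ over all the $G_j$ with $j\ne i$, where $C_0$ does not depend on $A$. We take $A=2C_0$.

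The vortex at the sink and the last term of \eqref{vex} displace $y$ by $o(b_k)$ in total. For the vortex during the excursions, this is the definition of a good particle. While the sink waits at $-jl_j$ we have $\Re(X-h)\ge jl_j/2$, so the vortex induces a speed at most $Cs_j/j=o(b_k)$. The last term of \eqref{vex} has integral $O(kb_k^2)$.

Next we claim that
\begin{equation}\label{uu}
\|u-u^0\|_\infty\le Cs_k\log k .
\end{equation}
Moving the live good particles from $X^0$ to $X$ changes the velocity by at most $C\Theta(As_k)$, by \eqref{K} and the density bound. The absorbed good particles come from $\bigcup_{j\ge k}B_j$ and contribute at most $Cs_k$, by \eqref{pack}. The other particles contribute $o(b_k)$. This proves \eqref{uu}.

\emph{Step 3: the position of the $k$-th blob.} Suppose that $t^*\ge t_k+\delta_k$, and let $y\in B_k$ be good. We compute its displacement up to time $t_k+\delta_k$. By \eqref{pack}, the suction during the $G_j$, $j>k$, gives
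\[
P_k+O\Big(s_k\sum_{j>k}\frac{b_j^2}{|x_k-x_j|^2}\Big)=P_k+o(b_k).
\]
The particles of $B_k$ induce a speed at most $Cb_k$, hence a displacement $O(t_kb_k)=o(b_k)$.

In the velocity induced by the other blobs, we move the live good particles back to $X^0$. By \eqref{pack} the error is at most
\[
Cs_k\sum_{j\ne k}\frac{b_j^2}{|x_k-x_j|^2}=o(s_k),
\]
and its time integral is $o(t_ks_k)=o(b_k)$. A complete blob induces no velocity outside itself. So, up to the exceptional particles, what remains is minus the velocity induced by the absorbed good particles, placed at $X^0$. These belong to the $B_j$ with $k<j\le n$. A particle absorbed during $G_j$ is good exactly when it is $j$-good. By $(\mathrm B_j)$, the contribution of $B_j$ is zero before $G_j$ and equals
\[
-\frac{\ii\kappa b_j^2}{2\,\overline{(x_k-x_j)}}+o\Big(\frac{b_j^2}{|x_k-x_j|}\Big)
\]
after $G_j$. During $G_j$, which has length $o(t_k)$, it is $O(b_j^2/|x_k-x_j|)$. Integrating in time and using \eqref{pack}, we obtain the displacement $\kappa(S_k-S_k^n)+o(b_k)$. Altogether,
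\begin{equation}\label{pos}
X(t_k+\delta_k,y)-z_k=(y-c_k)-(1-\kappa)S_k+o(b_k).
\end{equation}

\emph{Step 4: closing the induction.} During $G_k$, \eqref{vex} and \eqref{uu} give, for a good $y\in B_k$,
\begin{equation}\label{rad}
\frac d{dt}|X-z_k|=-\frac\mu{2\pi|X-z_k|}+O(s_k\log k+\mu).
\end{equation}
The error has integral $o(b_k)$. By \eqref{pos}, $|X-z_k|\le Cb_k$ during $G_k$, and the suction term has integral at most $Cb_k$ there. The same bound was obtained for the blobs $B_i$, $i>k$, at the earlier stages.

We now add all contributions, using \eqref{uu} and the Lipschitz bound on $u^0$. For every live good particle and $t\le t^*$,
\[
|X-X^0|\le C_0s_k+Cb_k+Ct_k's_k\log k=(C_0+o(1))s_k .
\]
Since $A=2C_0$ and the trajectories are equicontinuous, $t^*=t_k'$. This is $(\mathrm A_k)$.

By \eqref{rad}, during $G_k$ the quantity $|X-z_k|^2+\pi^{-1}\int^t\mu$ varies by $o(b_k^2)$. So a good particle of $B_k$ is absorbed if its distance to $z_k$ at the beginning of $G_k$ is less than $(1-o(1))b_k$, and survives if that distance is more than $(1+o(1))b_k$. Together with \eqref{pos} and $|S_k|\ge10b_k$, this gives $(\mathrm B_k)$.

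Finally, $\cC(T)$ is the integral of $\omega^{in}_{\kappa,n}$ over the absorbed particles. The lemma follows from the statements $(\mathrm B_k)$ and from $|E^{k_0}|=o(b_{k_0}^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Fix $k_0$ so that the term $o(1)$ in Lemma \ref{lem:gulp} is at most $1/3$ in absolute value. Let $n\to\infty$ and apply Proposition \ref{prop:comp}, once for $\kappa=0$ and once for $\kappa=1$. We obtain two renormalized solutions with the same data. With $B=\sum_{k\ge k_0}\pi b_k^2>0$, the first has $\cC(T)\le B/3$ and the second has $\cC(T)\ge2B/3$. Since $\int\omega(T)=-\cC(T)$, their vorticities differ.
\end{proof}

\begin{thebibliography}{99}
\bibitem{LM} Lacave, C., Miot, E. (2009). Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex. SIAM J. Math. Anal., 41, 1138--1163.
\end{thebibliography}

\end{document}
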